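\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[The solution curve in a harmonic potential]{\bf A direct proof of the oscillatory and monotone asymptotics for the super-critical Gross--Pitaevskii ground state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Gross--Pitaevskii equation, ground states, singular solution, solution curve, comparison principle}

\begin{abstract}
We consider ground states of the cubic focusing Gross--Pitaevskii equation with a harmonic potential in dimension $d\ge5$. Bizo\'n, Ficek, Pelinovsky, and Sobieszek showed, under non-degeneracy assumptions, that the eigenvalue parameter approaches its large-amplitude limit with oscillations if $d\le 12$ and monotonically if $d\ge13$. We give a short and self-contained proof which needs no such assumptions. Instead of matching families of solutions, we pass to the limit in an exact formula for the slope of the solution curve. The same argument shows that the amplitude determines the ground state, that the singular ground state is unique, and that the entire curve is monotone for $d\ge13$.
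\end{abstract}

\maketitle

\section{Introduction}

Radial standing waves of the cubic focusing Schr\"odinger equation with a harmonic trap in $\mathbb{R}^d$ are described by the stationary Gross--Pitaevskii equation
\begin{equation}\label{GP}
\Delta u+(\lambda-r^2)u+u^3=0,\qquad \Delta u=u''+\frac{d-1}{r}u',\qquad r>0 .
\end{equation}
The equation is energy-critical for $d=4$ and super-critical for $d\ge5$. We are interested in solutions such that
\[
u(r)>0,\qquad u'(r)<0,\qquad \lim_{r\to\infty}u(r)=0 .
\]
Such a solution is called a \emph{regular ground state} of amplitude $b$ if $u(0)=b$ and $u'(0)=0$. For $d\ge5$, it is called a \emph{singular ground state} if $ru(r)\to\sqrt{d-3}$ as $r\to0$. A \emph{ground state} is either of the two.

Hadj Selem, Kikuchi, and Wei \cite{SKW}, following the work of Merle and Peletier \cite{MP} on a ball, constructed a singular ground state and studied the convergence of regular ones to it. Bizo\'n, Ficek, Pelinovsky, and Sobieszek \cite{BFPS} obtained a ground state of every amplitude by shooting. Their main result, \cite[Theorem 1.3]{BFPS}, gives the asymptotics of the eigenvalue parameter as $b\to\infty$ under two non-degeneracy assumptions. It displays the dichotomy found by Joseph and Lundgren \cite{JL} for problems in a ball; see also \cite{BN,DF}. Bahri and Hajaiej \cite{BH} later used another matching argument, without these assumptions, to construct a sequence of solutions in the oscillatory range. The linearized operator was studied in \cite{PS,PWW}. In particular, \cite{PWW} obtains non-degeneracy of the singular solution for $d\ge16$.

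\emph{The aim of this paper} is to prove the main theorem of \cite{BFPS} by a simpler method and without its assumptions. Only textbook facts about ordinary differential equations are used. The first two theorems provide the objects to which the main theorem refers.

\begin{theorem}\label{thm1}
Let $d\ge4$. For each $b>0$ there is exactly one $\lambda=\lambda(b)$ for which \eqref{GP} has a regular ground state $u_b$ of amplitude $b$. This state has finite energy, $\lambda(b)\in(d-4,d)$, and $b\mapsto\lambda(b)$ is of class $C^1$.
\end{theorem}

\begin{theorem}\label{thm2}
Let $d\ge5$. There is exactly one $\lambda=\lambda_\infty$ for which \eqref{GP} has a singular ground state, and this state $u_\infty$ is unique. Moreover, $\lambda(b)\to\lambda_\infty$ and $u_b\to u_\infty$ in $C^1_{\rm loc}(0,\infty)$ as $b\to\infty$.
\end{theorem}

\begin{rem}
Existence is known from \cite{BFPS,SKW}. Uniqueness of $\lambda(b)$ and of $\lambda_\infty$ is listed as open in \cite{PS}; see \cite[Section 5]{BFPS} for a discussion of the uniqueness claim in \cite{SKW}. The solution in \cite[Theorem 1.2]{BFPS} is a singular ground state in our sense, so it equals $u_\infty$. Its further property $(ru_\infty)'<0$ is not needed here.
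\end{rem}

The rates of convergence are given by the numbers
\[
\beta=\frac{d-4}{2},\qquad \kappa_\pm=-\beta\pm\frac12\sqrt{d^2-16d+40}.
\]
For $5\le d\le12$ we have $\kappa_\pm=-\beta\pm i\alpha$ with $\alpha=\frac12\sqrt{-d^2+16d-40}$, and for $d\ge13$ we have $\kappa_-<\kappa_+<0$. The main theorem reads as follows.

\begin{theorem}\label{thm3}
If $5\le d\le12$, there are $A_\infty>0$ and $\delta_\infty\in\mathbb{R}$ such that
\begin{equation}\label{snake}
\lambda(b)-\lambda_\infty=A_\infty b^{-\beta}\sin(\alpha\ln b+\delta_\infty)+o(b^{-\beta})\quad\text{as } b\to\infty .
\end{equation}
If $d\ge13$, then $\lambda'(b)<0$ for all $b>0$, and there is $B_\infty>0$ such that
\begin{equation}\label{mono}
\lambda(b)-\lambda_\infty=B_\infty b^{\kappa_+}+o(b^{\kappa_+})\quad\text{as } b\to\infty .
\end{equation}
Both expansions may be differentiated in $b$, with errors $o(b^{-\beta-1})$ and $o(b^{\kappa_+-1})$ respectively.
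\end{theorem}

\begin{rem}
Formula \eqref{snake} is written in \cite{BFPS} with the symbol $\sim$. Since the sine has zeros, we state the error additively, as the proof in \cite{BFPS} does. That proof also gives powers of $b$ in the error terms, which we do not track. On the other hand, it does not determine the sign of $B_\infty$, which is settled in Section \ref{sec-mono}.
\end{rem}

\begin{rem}
Our proof rests on the formula $\lambda'(b)=-2N(b)/D(b)$ of Lemma \ref{lem-slope}, where $N$ and $D$ are integrals along the ground state. An elementary comparison lemma shows that $D$ is positive. The limit of $N$ is read off from one linear Volterra equation, in all dimensions at once, and an integration in $b$ finishes the proof. This replaces the family of solutions decaying at infinity, the smooth linearization at an equilibrium, and the two matching procedures of \cite{BFPS}.
\end{rem}

\begin{rem}
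We take from \cite{BFPS} the Emden--Fowler variables, the orbit $\Theta$, the function \eqref{Lyap}, and the plan of shooting in $\lambda$. The quotient of two solutions was considered in \cite{SKW}, and the derivative in $b$ was compared with $\dot\Theta$ in \cite{PS}. Lemma \ref{lem-N} is a perturbation argument of Levinson type \cite[Chapter 3]{CL}. The positivity of the constant $c$ in Section \ref{sec-mono} is a classical fact about the Lane--Emden equation \cite{GNW}, and we reprove it. Lemma \ref{lem-sign} uses Picone's identity. It compares $3u^2$ with an explicit potential, as was done in \cite{PWW} with $3(d-3)/r^2$.
\end{rem}

{\bf Notations.} We write $\langle f,g\rangle=\int_0^\infty fg\,r^{d-1}dr$ and $\|f\|^2=\langle f,f\rangle$. We put $r=e^t$. Primes on functions of $r$ denote $d/dr$, and dots denote $d/dt$. For $d\ge5$ we set
\[
n=d-3,\qquad \mu=\frac{n}{2n+1}<\frac12,\qquad \kappa=\kappa_+,\qquad k=\Re\kappa\in[-\beta,0).
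\]
The letter $C$ denotes positive constants which may change from line to line.

{\bf Organization of the paper.} Section \ref{sec2} contains the basic estimates. Theorems \ref{thm1}, \ref{thm2}, and \ref{thm3} are proved in Sections \ref{sec3}, \ref{sec4}, and \ref{sec5}. Section \ref{sec6} concludes the paper.

\section{Preliminary results}\label{sec2}

Let $f(r;b,\lambda)$ be the solution of \eqref{GP} with $f(0)=b$ and $f'(0)=0$. The Volterra equation
\[
f(r)=b+\frac1{d-2}\int_0^r s\big[1-(s/r)^{d-2}\big]\big[(s^2-\lambda)f-f^3\big]ds
\]
gives local existence, uniqueness, and smooth dependence on the data and the coefficients. The function
\begin{equation}\label{Lyap}
\Lambda=f'^2+(\lambda-r^2)f^2+\tfrac12f^4
\end{equation}
satisfies $\Lambda'=-2(d-1)f'^2/r-2rf^2\le0$. Hence $f$ and $f'$ stay bounded on bounded intervals, and $f$ is global.

Let $d\ge5$. In the variable $\Psi(t)=ru(r)$, equation \eqref{GP} becomes
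\begin{equation}\label{EF}
\ddot\Psi+2\beta\dot\Psi+\Psi(\Psi^2-n)=(e^{4t}-\lambda e^{2t})\Psi .
\end{equation}
In the variable $\Phi(t)=r\phi(r)$, the linearized equation
\begin{equation}\label{lin}
\Delta\phi+(\lambda-r^2+3u^2)\phi=0
\end{equation}
becomes $P\Phi=q\Phi$, where
\[
P=\frac{d^2}{dt^2}+2\beta\frac{d}{dt}+2n,\qquad q=3(n-\Psi^2)-\lambda e^{2t}+e^{4t}.
\]
The characteristic roots of $P$ are $\kappa_\pm$, and $Pe^{2t}=(4n+2)e^{2t}$. Define
\[
K(t)=\frac{e^{\kappa_+t}-e^{\kappa_-t}}{\kappa_+-\kappa_-},\qquad (K*h)(t)=\int_{-\infty}^tK(t-s)h(s)\,ds .
\]
The kernel $K$ is real, $|K|+|\dot K|\le Ce^{kt}$ for $t\ge0$, and
\begin{equation}\label{K}
K(t)=\Re(\nu e^{\kappa t})+o(e^{kt})\quad\text{as }t\to+\infty .
\end{equation}
For $d\le12$ we have $\nu=1/(i\alpha)$, and the error term in \eqref{K} vanishes identically. For $d\ge13$ we have $\nu=1/(\kappa_+-\kappa_-)>0$, and $K>0$ on $(0,\infty)$.

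\begin{lemma}\label{lem-duh}
Let $d\ge5$, and let all limits refer to $t\to-\infty$.
\begin{enumerate}
\item[(i)] If $v$ and $Pv$ are $O(|t|)$, then $v=K*Pv$ and $\dot v=\dot K*Pv$.
\item[(ii)] Let $v$ be bounded near $-\infty$ and $Pv=gv+h$, where $g\to0$ and $e^{-2t}h\to a$. Then $e^{-2t}v\to a/(4n+2)$. If $h\equiv0$, then $v\equiv0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $v-K*Pv$ is $O(|t|)$ and lies in the kernel of $P$. It vanishes because $\Re\kappa_\pm<0$, which proves (i). In (ii), we may assume $a=0$ after subtracting $ae^{2t}/(4n+2)$ from $v$. Since $K\in L^1(0,\infty)$ and $g\to0$, part (i) gives $\sup_{s\le t}|v|\le C\sup_{s\le t}|h|$ for large negative $t$. Both claims follow.
\end{proof}

If $u$ solves \eqref{GP} and $ru\to\sqrt n$ as $r\to0$, then $P(\Psi-\sqrt n)\to0$ as $t\to-\infty$. By (i), $\dot\Psi\to0$, so that $u'=O(r^{-2})$. Since $d\ge5$, all boundary terms at $r=0$ in Lemmas \ref{lem-apriori} and \ref{lem-comp} therefore vanish in the singular case as well.

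\begin{lemma}\label{lem-apriori}
Let $d\ge4$. Every ground state $u$ has finite energy, and
\begin{gather}
u'<-ru,\qquad 0<\lambda<d,\qquad \lambda\ge\sqrt{d^2-16},\label{basic}\\
\int_0^ru^2s^{d-1}ds<-r^{d-1}\frac{u'(r)}{u(r)},\label{key}\\
u<\frac{\sqrt d}{r}\ \ \text{for } r>0,\qquad u\le\sqrt d\,e^{(1-r^2)/2}\ \ \text{for } r\ge1.\label{bounds}
\end{gather}
\end{lemma}

\begin{proof}
The function $G=r^{d-1}e^{-r^2/2}(u'+ru)$ satisfies
\[
G'=r^{d-1}e^{-r^2/2}(d-\lambda-u^2)u .
\]
It vanishes at $0$. It also vanishes at $\infty$, because $G'$ is integrable and $u'\to0$ along a sequence. The factor $d-\lambda-u^2$ is strictly increasing, so it must change sign exactly once, from $-$ to $+$. Thus $\lambda<d$ and $G<0$, that is, $u'<-ru$. Integrating $G'$ over $(r,\infty)$ gives $|u'|\le Cru$ for $r\ge1$. Hence $u$ and $u'$ have Gaussian decay, and $\|u'\|$, $\|ru\|$, $\|u^2\|$ are finite.

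Integration of the derivative of $2r^d\Lambda+dr^{d-1}uu'$ gives the Pohozaev identity
\[
d\lambda\|u\|^2=(d-4)\|u'\|^2+(d+4)\|ru\|^2 .
\]
So $\lambda>0$. The right side is at least $2\sqrt{d^2-16}\,\|u'\|\,\|ru\|$, and $2\|u'\|\,\|ru\|\ge-2\langle u',ru\rangle=d\|u\|^2$. This proves \eqref{basic}.

By \eqref{GP} and \eqref{basic},
\[
\Big(-r^{d-1}\frac{u'}{u}\Big)'=r^{d-1}\Big(u^2+\lambda+\frac{u'^2}{u^2}-r^2\Big)>r^{d-1}u^2,
\]
which gives \eqref{key}. As $u$ decreases, \eqref{key} implies $-u'/u>ru^2/d$, or $(u^{-2})'>2r/d$. This yields the first bound in \eqref{bounds}, and the second then follows from $u'<-ru$.
\end{proof}

At infinity we need only the following crude bound.

\begin{lemma}\label{lem-growth}
Let $\Delta v+(g-r^2)v=h$ on $[1,\infty)$, where $|g|$, $|h|$, $|v(1)|$, $|v'(1)|\le C_0$. Then $|v|\le Ce^{r^2}$, where $C$ depends only on $C_0$ and $d$.
\end{lemma}

\begin{proof}
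The function $Y=1+v'^2+r^2v^2$ satisfies $Y'\le4r^2|vv'|+CY\le(2r+C)Y$. Hence $|v|\le\sqrt Y\le Ce^{r^2/2+Cr}$.
\end{proof}

By \eqref{bounds}, such a function obeys $u^3|v|\le Ce^{-r^2/2}$ for $r\ge1$. This justifies all uses of dominated convergence at $r=\infty$ below.

\section{Proof of Theorem \ref{thm1}}\label{sec3}

The following comparison lemma takes the place of a transversality assumption.

\begin{lemma}\label{lem-comp}
Let $u$ be a ground state with parameter $\lambda$. Let $f$ solve \eqref{GP} with parameter $\lambda+\varepsilon$, where $\varepsilon>0$, and let $f>0$ on $(0,R)$. Assume that $f=f(\cdot\,;u(0),\lambda+\varepsilon)$ if $u$ is regular, and that $rf\to\sqrt n$ as $r\to0$ if $u$ is singular. Then
\begin{equation}\label{comp}
0<u^2-f^2<\varepsilon\quad\text{on }(0,R).
\end{equation}
\end{lemma}

\begin{proof}
We first check \eqref{comp} near $r=0$. In the regular case, $u^2-f^2=\varepsilon u(0)^2r^2/d+o(r^2)$. In the singular case, \eqref{EF} shows that $v=r(u-f)$ satisfies
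\begin{equation}\label{diff}
Pv=gv+\varepsilon e^{2t}\,rf,\qquad g\to0\ \text{ as } t\to-\infty .
\end{equation}
By Lemma \ref{lem-duh}(ii), $u^2-f^2=(ru+rf)e^{-2t}v\to\mu\varepsilon\in(0,\varepsilon)$.

Suppose that \eqref{comp} fails for the first time at $r_1<R$. The Wronskian $M=r^{d-1}(u'f-uf')$ satisfies $M(0)=0$ and
\begin{equation}\label{wr}
M'=r^{d-1}uf\,(\varepsilon+f^2-u^2).
\end{equation}
Thus $0<M'<\varepsilon r^{d-1}u^2$ on $(0,r_1)$, and \eqref{key} gives
\[
0<M<-\varepsilon r^{d-1}u'/u\quad\text{on }(0,r_1].
\]
The first inequality says that $u/f$ increases. So $u>f$ at $r_1$, and therefore $u^2-f^2=\varepsilon$ there. By the second inequality, at $r_1$ we have
\[
\tfrac12(u^2-f^2)'=\varepsilon\frac{u'}{u}+\frac fu\,r^{1-d}M<0 .
\]
This is impossible, since $u^2-f^2<\varepsilon$ to the left of $r_1$.
\end{proof}

\begin{lemma}\label{lem-exist}
For each $b>0$ there is exactly one $\lambda(b)$ as in Theorem \ref{thm1}, and it depends continuously on $b$. For $d\ge5$ there is at most one pair $(\lambda,u)$ with $u$ a singular ground state.
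\end{lemma}

\begin{proof}
\emph{Existence.} Write $f=f(\cdot\,;b,\lambda)$. Let $I_+$ be the set of $\lambda$ for which $f$ has a zero. Let $I_-$ be the set of $\lambda$ for which, at some $r_1\ge0$, we have $\Lambda(r_1)<0$ and $f>0$ on $[0,r_1]$. Both sets are open, since zeros of $f$ are simple. They are disjoint, since $\Lambda$ is nonincreasing and $\Lambda\ge0$ at a zero of $f$. The set $I_-$ contains all $\lambda<-b^2/2$. The set $I_+$ contains all large $\lambda$, by Sturm's comparison theorem on $[1,2]$.

Hence some $\lambda$ lies in neither set, and for it $f>0$ and $\Lambda\ge0$ everywhere. At a critical point of $f$, including $r=0$, this gives $\lambda-r^2+f^2>0$, so $f''<0$. Therefore $f'<0$ for $r>0$. Finally, $\Lambda\ge0$ gives $(f'/f)^2\ge r^2-\lambda-b^2/2$, so $f\to0$ at infinity.

\emph{Uniqueness.} Let $u$ and $f$ be ground states with parameters $\lambda$ and $\lambda+\varepsilon$, which are both singular or both regular of amplitude $b$. If $\varepsilon>0$, then $M'>0$ on $(0,\infty)$ by \eqref{comp} and \eqref{wr}. This contradicts $M(0)=M(\infty)=0$. If $\varepsilon=0$, then $u=f$; in the singular case this follows from \eqref{diff} and Lemma \ref{lem-duh}(ii).

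\emph{Continuity.} Suppose $b_j\to b>0$ and $\lambda(b_j)\to\lambda$. By \eqref{basic}, $f=f(\cdot\,;b,\lambda)$ satisfies $f\ge0$ and $f'\le-rf$. It has no double zeros, so it is a ground state and $\lambda=\lambda(b)$. Since $\lambda(\cdot)$ is bounded, it is continuous.
\end{proof}

Let $\phi_b=\partial_bf$ and $w_b=\partial_\lambda f$, both evaluated at $(b,\lambda(b))$. The function $\phi_b$ solves \eqref{lin} with $\phi_b(0)=1$. The function $w_b$ solves the same equation with right side $-u_b$ and $w_b(0)=0$. Dividing \eqref{comp} by $\varepsilon$ and letting $\varepsilon\to0$, we obtain
\begin{equation}\label{wbound}
0\le1+2u_bw_b\le1 .
\end{equation}

\begin{lemma}\label{lem-slope}
The function $\lambda(b)$ is of class $C^1$, and
\begin{equation}\label{slope}
\lambda'(b)=-\frac{2N(b)}{D(b)},\qquad N(b)=\langle u_b^3,\phi_b\rangle,\qquad D(b)=\langle u_b^2,1+2u_bw_b\rangle>0 .
\end{equation}
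\end{lemma}

\begin{proof}
We have $D>0$ by \eqref{wbound} and $w_b(0)=0$. Put $u=u_b$, $f=u_{b+h}$, and $\varepsilon=\lambda(b+h)-\lambda(b)$, so that $\varepsilon\to0$ as $h\to0$. Identity \eqref{wr} holds for any amplitudes and either sign of $\varepsilon$. Integrating it, we get
\[
\big\langle uf,\ \varepsilon+(u+f)(f-u)\big\rangle=0 .
\]
Let $\eta=|h|+|\varepsilon|$. On bounded intervals, $f-u=h\phi_b+\varepsilon w_b+o(\eta)$ in the $C^1$ norm. Moreover, $v=(f-u)/\eta$ solves
\[
\Delta v+(\lambda(b)-r^2+u^2+uf+f^2)v=-\varepsilon f/\eta,
\]
so Lemma \ref{lem-growth} applies to $v$, $\phi_b$, and $w_b$, uniformly for small $h$. Dominated convergence gives $\varepsilon D(b)+2hN(b)=o(|h|+|\varepsilon|)$, which proves \eqref{slope}. It also shows that $N$ and $D$ are continuous.
\end{proof}

Theorem \ref{thm1} follows from Lemmas \ref{lem-apriori}, \ref{lem-exist}, and \ref{lem-slope}. \hfill$\Box$

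\section{Proof of Theorem \ref{thm2}}\label{sec4}

From now on $d\ge5$, the amplitude $b$ is large, and constants do not depend on $b$. We put
\[
T=\ln b,\qquad \Psi_b(t)=ru_b(r),\qquad \Phi_b(t)=br\phi_b(r),
\]
and let $q_b$ be the corresponding potential, so that $P\Phi_b=q_b\Phi_b$. Note that $0<\Psi_b<\sqrt d$ by \eqref{bounds}.

The function $b^{-1}u_b(y/b)$ solves $\Delta U+U^3+(\lambda b^{-2}-b^{-4}y^2)U=0$ with $U(0)=1$. As $b\to\infty$, it converges in $C^1_{\rm loc}[0,\infty)$ to the regular solution of $\Delta U+U^3=0$ with $U(0)=1$. Likewise, $\phi_b(y/b)$ converges to $(yU)'$, which is the regular solution of the linearized limit equation with value $1$ at the origin. Setting $\Theta(s)=e^sU(e^s)$, we find
\begin{equation}\label{inner}
\Psi_b(s-T)\to\Theta(s),\quad \Phi_b(s-T)\to\dot\Theta(s)\quad\text{in }C^1_{\rm loc}(\mathbb{R}),
\end{equation}
and
\begin{equation}\label{left}
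|\Phi_b(s-T)|+|\dot\Phi_b(s-T)|\le Ce^s\quad\text{for }s\le0 .
\end{equation}
The function $\Theta\ge0$ is a nonconstant solution of \eqref{EF} with zero right side, and $\Theta,\dot\Theta\to0$ as $s\to-\infty$.

\begin{lemma}\label{lem-plateau}
There is $\gamma\in(0,1]$ such that
\begin{equation}\label{plateau}
|\Psi_b(t)-\sqrt n|+|q_b(t)|\le C\big(e^{-\gamma(t+T)}+e^{2t}\big)\quad\text{for }t\le0 .
\end{equation}
\end{lemma}

\begin{proof}
Write $\Psi=\Psi_b$ and $v=\Psi-\sqrt n$. The right side $h$ of \eqref{EF} satisfies $|h|\le Ce^{2t}$ for $t\le0$. For $V=\frac12\dot\Psi^2+\frac14(\Psi^2-n)^2$ we have
\[
\dot V=-2\beta\dot\Psi^2+h\dot\Psi\le Ce^{4t}.
\]
Along $\Theta$ we have $h=0$, and $V$ decreases strictly from the value $n^2/4$ at $-\infty$. By \eqref{inner} at $s=0$, there are $\delta>0$ and $t_0<0$, independent of $b$, such that $V\le n^2/4-\delta$ on $[-T,t_0]$. So $\Psi$ is bounded away from zero on this interval.

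The function $H=V+\frac12(\dot\Psi+2\beta v)^2+\frac14(\Psi^2-n)^2$ is comparable to $v^2+\dot\Psi^2$. On $[-T,t_0]$, for a small $\gamma>0$,
\[
\dot H=-2\beta\dot\Psi^2-2\beta\Psi(\Psi+\sqrt n)v^2+2h(\dot\Psi+\beta v)\le-2\gamma H+Ce^{4t}.
\]
Since $H(-T)\le C$, we get $H\le C(e^{-2\gamma(t+T)}+e^{4t})$ there. For the remaining $t\le0$, the bound on $v$ is trivial because $v$ is bounded. The bound on $q_b$ follows from the bound on $v$.
\end{proof}

\emph{Proof of Theorem \ref{thm2}.} By \eqref{basic}, \eqref{bounds}, and \eqref{GP}, each sequence $b_j\to\infty$ has a subsequence along which $\lambda(b_j)$ converges and $u_{b_j}$ converges in $C^1_{\rm loc}(0,\infty)$ to a solution $u$. The limit satisfies $u\ge0$ and $u'\le-ru$. By \eqref{plateau}, $|ru-\sqrt n|\le Cr^2$ for $r\le1$. Hence $u$ is a singular ground state. It is unique by Lemma \ref{lem-exist}, so the whole family converges. \hfill$\Box$

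\medskip

We denote by $\Psi_\infty$ and $q_\infty$ the functions associated with $u_\infty$. By \eqref{plateau}, $q_\infty=O(e^{2t})$ as $t\to-\infty$.

\section{Proof of Theorem \ref{thm3}}\label{sec5}

We pass to the limit in \eqref{slope}, starting with the denominator.

\begin{lemma}\label{lem-D}
As $b\to\infty$, $D(b)$ converges to a number $D_\infty>0$.
\end{lemma}

\begin{proof}
By \eqref{wbound}, $|w_b|\le1/(2u_b)$. Hence, along subsequences, $w_b$ converges in $C^1_{\rm loc}(0,\infty)$ to a function $w$ with $|w|\le 1/(2u_\infty)$. The function $W=rw$ is bounded near $t=-\infty$ and solves $PW=q_\infty W-e^{2t}\Psi_\infty$. By Lemma \ref{lem-duh}(ii), there is only one such function, and $1+2u_\infty w\to1-\mu>0$ as $r\to0$. By \eqref{bounds}, \eqref{wbound}, and dominated convergence, $D(b)\to\langle u_\infty^2,1+2u_\infty w\rangle>0$.
\end{proof}

To describe the numerator, consider the equation
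\begin{equation}\label{Jost}
\Phi_\infty=e^{\kappa t}+K*(q_\infty\Phi_\infty).
\end{equation}
For large negative $t_1$, the operator $\Phi\mapsto K*(q_\infty\Phi)$ is a contraction in the norm $\sup_{t\le t_1}e^{-kt}|\Phi(t)|$. Hence \eqref{Jost} has a unique solution which is $O(e^{kt})$ as $t\to-\infty$. It extends to a solution of $P\Phi=q_\infty\Phi$ on $\mathbb{R}$, and
\begin{equation}\label{Jost2}
\Phi_\infty=e^{\kappa t}+o(e^{kt}),\qquad \dot\Phi_\infty=O(e^{kt})\qquad\text{as }t\to-\infty .
\end{equation}
We set $\phi_\infty=\Phi_\infty/r$ and $Q=3(n-\Theta^2)$, and define the constants
\[
N_\infty=\langle u_\infty^3,\phi_\infty\rangle,\qquad c=\nu\int_{\mathbb{R}}e^{-\kappa s}Q(s)\dot\Theta(s)\,ds .
\]
They are complex for $d\le12$ and real for $d\ge13$. The convergence of both integrals is shown in the next proof.

\begin{lemma}\label{lem-N}
As $b\to\infty$, we have $bN(b)=\Re(cN_\infty b^\kappa)+o(b^k)$.
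\end{lemma}

\begin{proof}
By Lemma \ref{lem-duh}(i), $\Phi_b=K*(q_b\Phi_b)$ and $\dot\Phi_b=\dot K*(q_b\Phi_b)$. The potential $q_b$ is uniformly bounded for $t\le0$. Together with \eqref{left}, this shows that $Y=e^{-k(t+T)}(|\Phi_b|+|\dot\Phi_b|)$ satisfies
\[
Y(t)\le C+C\int_{-T}^t|q_b|\,Y\,ds\quad\text{for }-T\le t\le0 .
\]
By \eqref{plateau}, $\int_{-T}^0|q_b|\,ds\le C$. Gronwall's inequality and \eqref{left} give
\begin{equation}\label{Phibound}
b^{-k}\big(|\Phi_b(t)|+|\dot\Phi_b(t)|\big)\le Ce^{kt}\quad\text{for }t\le0 .
\end{equation}
Therefore each sequence $b\to\infty$ has a subsequence along which $b^{\kappa-k}\to\theta$ with $|\theta|=1$, and $b^{-k}\Phi_b\to\Phi$ in $C^1_{\rm loc}(\mathbb{R})$. Here $P\Phi=q_\infty\Phi$ and $\Phi=O(e^{kt})$ as $t\to-\infty$.

To identify $\Phi$, fix $t\le0$ and split the convolution at $-T/2$:
\begin{align*}
b^{-k}\Phi_b(t)&=\int_{-\infty}^{T/2}b^{-k}K(t+T-s)\,(q_b\Phi_b)(s-T)\,ds\\
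&\quad+\int_{-T/2}^tK(t-s)\,q_b(s)\,b^{-k}\Phi_b(s)\,ds .
\end{align*}
By \eqref{left}, \eqref{plateau}, and \eqref{Phibound}, both integrands are bounded by $Ce^{kt}e^{-\gamma|s|}$. By \eqref{K} and \eqref{inner}, the first one converges pointwise to $\Re(\nu\theta e^{\kappa(t-s)})\,Q(s)\dot\Theta(s)$. Dominated convergence gives
\[
\Phi=\Re(c\theta e^{\kappa t})+K*(q_\infty\Phi).
\]
By the uniqueness noted after \eqref{Jost}, $\Phi=\Re(c\theta\Phi_\infty)$. The same bounds give, in the limit,
\begin{equation}\label{Thetabound}
|\dot\Theta(s)|\le C\min(e^s,e^{ks}),\qquad |Q(s)|\le C\min(1,e^{-\gamma s}),
\end{equation}
so the integral defining $c$ converges. Finally,
\[
b^{1-k}N(b)=\int_{\mathbb{R}}e^{2\beta t}\,\Psi_b^3\;b^{-k}\Phi_b\,dt\longrightarrow\Re(c\theta N_\infty).
\]
Here the integrand is dominated for $t\le0$ by \eqref{Phibound}, since $2\beta+k>0$, and for $t\ge0$ by Lemma \ref{lem-growth}. The same bounds show that $N_\infty$ is finite. As the original sequence was arbitrary, the lemma follows.
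\end{proof}

Put $\Gamma=-2cN_\infty/(\kappa D_\infty)$. Lemmas \ref{lem-slope}, \ref{lem-D}, and \ref{lem-N} give the first of the following formulas, and integration over $(b,\infty)$ gives the second:
\begin{equation}\label{final}
\lambda'(b)=\Re(\kappa\Gamma b^{\kappa-1})+o(b^{k-1}),\qquad \lambda(b)-\lambda_\infty=\Re(\Gamma b^\kappa)+o(b^k).
\end{equation}
It remains to examine $c$ and $N_\infty$. For the latter we use the following observation.

\begin{lemma}\label{lem-tail}
Let $u$ be a ground state. Let $\phi$ be a real solution of \eqref{lin} such that $\Phi=r\phi$ and $\dot\Phi$ are $O(e^{kt})$ as $t\to-\infty$. Suppose that $\sigma=\phi/u$ satisfies $\sigma\ne0$ and $\sigma'/\sigma\ge e^{-r^2/2}$ for all large $r$. Then $\langle u^3,\phi\rangle$ is nonzero, and its sign is opposite to the sign of $\phi$ near infinity.
\end{lemma}

\begin{proof}
Let $m=r^{d-1}u^2\sigma'=e^{2\beta t}(\Psi\dot\Phi-\dot\Psi\Phi)$. Then $m\to0$ as $r\to0$, and $m'=-2r^{d-1}u^3\phi$. Hence $m(\infty)=-2\langle u^3,\phi\rangle$. For large $r$, the function $m$ has the sign of $\phi$, and $|m'/m|=2u^2\sigma/\sigma'\le Ce^{-r^2/2}$ by \eqref{bounds}. So $\ln|m|$ has a finite limit, and $m(\infty)\ne0$.
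\end{proof}

\subsection{Oscillatory behavior for $5\le d\le12$}

Suppose that $c=0$. Since $K(t)=\Re(\nu e^{\kappa t})$, this implies $\int_{\mathbb{R}}K(t-s)Q\dot\Theta\,ds=0$ for all $t$. As $P\dot\Theta=Q\dot\Theta$, Lemma \ref{lem-duh}(i) gives $\dot\Theta(t)=-\int_t^\infty K(t-s)Q\dot\Theta\,ds$. Therefore
\[
\sup_{s\ge t}e^{\beta s}|\dot\Theta(s)|\le\frac1\alpha\int_t^\infty|Q|\,ds\cdot\sup_{s\ge t}e^{\beta s}|\dot\Theta(s)| .
\]
By \eqref{Thetabound}, this forces $\dot\Theta=0$ for large $t$, and hence for all $t$. This is false, so $c\ne0$.

By \eqref{Jost2}, the real and imaginary parts of $\phi_\infty$ span the real solutions of \eqref{lin} with $u=u_\infty$. In particular, all these solutions satisfy the condition at $t=-\infty$ in Lemma \ref{lem-tail}. Choose $R\ge1$ with $r^2>\lambda_\infty+3u_\infty^2$ for $r\ge R$, and take the solution with $\phi(R)=0$ and $\phi'(R)=1$. Then $r^{d-1}\phi'$ increases on $(R,\infty)$, so $\phi$ and $\phi'$ are positive there, and $\sigma'/\sigma>-u_\infty'/u_\infty>r$. Lemma \ref{lem-tail} gives $\langle u_\infty^3,\phi\rangle\ne0$. Hence $N_\infty\ne0$.

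Thus $\Gamma\ne0$. With $A_\infty=|\Gamma|$ and $\delta_\infty=\arg\Gamma+\pi/2$, the formulas \eqref{final} are \eqref{snake} and its derivative. \hfill$\Box$

\subsection{Monotone behavior for $d\ge13$}\label{sec-mono}

Now $\kappa=k<0$. By \eqref{Thetabound}, $\Theta-\sqrt n=O(e^{\kappa s})$ as $s\to+\infty$. The function $Q\dot\Theta$ is the derivative of $-(\Theta-\sqrt n)^2(\Theta+2\sqrt n)$, so integration by parts gives
\[
c=\nu|\kappa|\int_{\mathbb{R}}e^{-\kappa s}(\Theta-\sqrt n)^2(\Theta+2\sqrt n)\,ds>0 .
\]
To find the signs of $N(b)$ and $N_\infty$, we first improve the bound \eqref{bounds}.

\begin{lemma}\label{lem-gauss}
Let $d\ge13$. Every ground state satisfies $\Psi^2\le ne^{-\mu r^2}$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm2}, it suffices to treat regular ground states. Put $\Psi=\sqrt n\,e^{-\omega}$. Then \eqref{EF} becomes
\[
P\omega=\dot\omega^2+n(e^{-2\omega}-1+2\omega)+\lambda r^2-r^4,
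\]
and both $\omega$ and $P\omega$ are $O(|t|)$ as $t\to-\infty$. By \eqref{basic}, $\dot\omega=-ru'/u-1>r^2-1$, which implies $\dot\omega^2\ge r^4-2r^2$. Also $\lambda\ge\sqrt{d^2-16}>d-1$. Hence $P\omega\ge(\lambda-2)r^2\ge ne^{2t}$. Since $K\ge0$, Lemma \ref{lem-duh}(i) gives $\omega\ge ne^{2t}/(4n+2)=\mu r^2/2$.
\end{proof}

\begin{lemma}\label{lem-sign}
Let $d\ge13$ and let $u$ be a ground state. Let $\phi$ be a real solution of \eqref{lin} which is positive near $r=0$, and assume that $\Phi=r\phi$ and $\dot\Phi$ are $O(e^{kt})$ as $t\to-\infty$. Then $\langle u^3,\phi\rangle>0$.
\end{lemma}

\begin{proof}
The function $\psi=e^{r^2/2}\phi$ solves
\[
\ddot\psi+(d-2-2r^2)\dot\psi+X\psi=0,\qquad X=3\Psi^2-(d-\lambda)r^2 .
\]
By \eqref{basic} and Lemma \ref{lem-gauss}, $X<Z:=3ne^{-\mu r^2}$. Set
\[
\xi=2(1+\mu)r^2,\qquad \ell=d-2-\xi,\qquad p=\frac{2Z}{\ell},\qquad J=r^{d-2}e^{-r^2}\psi\,(\dot\psi+p\psi),
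\]
and let $t_*$ be the zero of $\ell$. For $t\ne t_*$ we have $\dot p=p\,(2\xi/\ell-2\mu r^2)$, and differentiation gives Picone's identity in the form
\begin{equation}\label{Picone}
r^{2-d}e^{r^2}\dot J=(\dot\psi+p\psi)^2+(Z-X)\psi^2+\frac{Z}{\ell^2}\big(\ell^2+4\xi-4Z\big)\psi^2 .
\end{equation}

We claim that the last term is nonnegative. The function
\[
g(\xi)=\ell^2+4\xi=(d-4-\xi)^2+4n
\]
satisfies $|dg/d\xi|\le g/(2\sqrt n)$ by the inequality of arithmetic and geometric means. Also $g(0)=(d-2)^2\ge12n$, because $d^2-16d+40>0$. Finally, $1+1/\mu=3+1/n\le\sqrt n$, because $n\ge10$. Therefore
\[
g\ge12n\,e^{-(1+\mu)r^2/\sqrt n}\ge12n\,e^{-\mu r^2}=4Z,
\]
as claimed. Thus $J$ is strictly increasing on $(-\infty,t_*)$ and on $(t_*,\infty)$.

As $t\to-\infty$, we have $J=O(e^{2(\beta+k)t})\to0$, since $k>-\beta$. So $J>0$ on $(-\infty,t_*)$, and $\psi$ has no zero there. Also $\psi(t_*)\neq0$, since otherwise $J$ would tend to $0$ at the simple pole $t_*$ of $p$.

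If $\psi>0$ everywhere, the lemma is obvious. Otherwise $\psi$ has a first zero $t_1>t_*$, which is simple, and $J>0$ for $t>t_1$. On that half-line, $\psi<0$ and $\dot\psi/\psi>-p=|p|$. Now $\sigma=\phi/u=\psi/(e^{r^2/2}u)$, and the denominator decreases by \eqref{basic}. Since $\mu<1/2$, we obtain $\sigma'/\sigma>|p|/r\ge e^{-r^2/2}$ for large $r$. Lemma \ref{lem-tail} gives $\langle u^3,\phi\rangle>0$.
\end{proof}

Applying Lemma \ref{lem-sign} to $\phi_b$ gives $N(b)>0$, so $\lambda'(b)<0$ for every $b>0$ by \eqref{slope}. By \eqref{Jost2}, the lemma also applies to $\phi_\infty$ and gives $N_\infty>0$. Hence $B_\infty:=\Gamma>0$, and the formulas \eqref{final} are \eqref{mono} and its derivative. This completes the proof of Theorem \ref{thm3}. \hfill$\Box$

\section{Conclusion}\label{sec6}

The regular ground states of \eqref{GP} form a single $C^1$ graph over the amplitude. For $d\ge5$, its behavior at infinity is governed by three constants: $c$, which comes from the Lane--Emden equation, and $N_\infty$, $D_\infty$, which come from the singular solution. All three are nonzero in every dimension $d\ge5$, so the asymptotics of \cite{BFPS} hold unconditionally.

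The comparison in Lemma \ref{lem-comp} uses the cubic form of the nonlinearity, and the estimates of Section \ref{sec-mono} use the specific constants of the problem. We have not considered other powers, nor the dynamical stability of the ground states.

\end{document}
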